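# Decomposable product systems over cones: a one-fibre criterion and the classification up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundar proved that an $E_0$-semigroup over a cone is a CCR flow if and only if it is decomposable and has a unit. We show that one of the two axioms of decomposability is redundant, and that the other need only be checked in one fibre. We then drop the unit and classify, up to isomorphism, the decomposable product systems attached to an arbitrary pure isometric representation $V$. In dimension at least two, all of them are twisted CCR systems exactly when $V$ has no almost invariant vectors.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a closed, convex, pointed, spanning cone with interior $\Omega$. Write $x\le y$ if $y-x\in P$, and $[x,y]$ for the order interval. Hilbert spaces are separable, and inner products are linear in the first variable. Product systems $E=(E(x))_{x\in P}$ and their isomorphisms are Borel. Their isomorphism classes correspond to cocycle conjugacy classes of $E_0$-semigroups [MS], so our results can be read in either language.

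A vector $u\in E(z)$ *factors at* $x\in[0,z]$ if $u=vw$ with $v\in E(x)$ and $w\in E(z-x)$. Let $D(z)$ be the set of nonzero vectors that factor at every point of $[0,z]$. Following [S, NS], call $E$ *decomposable* if

- **(D1)** $D(x)D(y)\subset D(x+y)$ for all $x,y\in P$;
- **(D2)** $D(x)$ is total in $E(x)$ for all $x\in P$.

An isometric representation $V$ of $P$ on $H$ is always strongly continuous. It is *pure* if $\bigcap_xV_xH=0$. The product system of its CCR flow is denoted $E^V$. Let $\Lambda^2$ be the space of real alternating bilinear forms on $\mathbb R^d$. For $\omega\in\Lambda^2$, the *twist* $E^\omega$ is $E$ with the product $E(x)\times E(y)\to E(x+y)$ multiplied by $e^{i\omega(x,y)}$.

### Previous results

For $d=1$, Arveson [A1, A2] proved that every decomposable product system is a CCR system.

For general $d$, Sundar [S] proved that $E$ is a CCR system if and only if it satisfies (D1) and (D2) and has a unit. He asked whether (D1) is automatic. He also attached a pure isometric representation $V$ to every decomposable system, and constructed examples without units.

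The strongest subsequent result I know is due to Namitha and Sundar [NS]. Assuming (D1) and (D2), they showed that $E$ is determined *up to twists* by $V$ and an "admissible" class in a cohomology group $H^2(P,V)$, modulo the unitaries commuting with $V$. They computed this group and its admissible part for shift semigroups on subsets of homogeneous spaces of $\mathbb R^d$.

Here we remove (D1), compute the group and its admissible part for every $V$, and determine which twists change the isomorphism class.

### New results

**Theorem A.** *For a product system $E$ over $P$, the following are equivalent.*

(a) *$E$ is decomposable.*

(b) *$D(a)$ is total in $E(a)$ for one $a\in\Omega$.*

(c) *For some $z\in P$ and some nonempty open subset $O$ of $\mathbb R^d$ contained in $[0,z]$, the vectors that factor at every point of $O$ are total in $E(z)$.*

*Hence $E$ is a CCR system if and only if it has a unit and satisfies* (b).

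To state the classification, fix any $a\in\Omega$ and put $G=\mathbb R^d/\mathbb Ra$. Let $V$ be pure. By the Wold decomposition, $H=L^2(\mathbb R_+,\mathfrak k)$, with $V_{ta}$ the right shift. The operators $V_x^*$ and $p_x=1-V_xV_x^*$ extend to locally square integrable functions. Identify $\mathfrak k$ with the constant functions.

Section 4 shows that $\pi_x=V_x^*|_{\mathfrak k}$ defines a unitary representation of $G$. Let $\mathfrak k_0$ be its space of fixed vectors, and $\Pi$ the projection onto $\mathfrak k_0$. Write
$$\mathfrak k_1=\mathfrak k\ominus\mathfrak k_0=\int^\oplus_{a^\perp\setminus\{0\}}\mathfrak k(\lambda)\,dm(\lambda),\qquad \pi_x=e^{i\lambda\cdot x}.$$
Let $\mathcal L\supset\mathfrak k_1$ be the space of measurable sections $h$ with $\int\min(1,|\lambda|^2)\|h(\lambda)\|^2dm<\infty$.

Put $\sigma_x(f,g)=\operatorname{Im}\langle p_xf,p_xg\rangle$. For $f,g\in\mathfrak k_0$ this extends to a linear function of $x\in\mathbb R^d$. A *$\pi$-cocycle* is a continuous map $b:G\to\mathfrak k$ with $b_{x+y}=b_x+\pi_xb_y$. Its *linear part* $\ell=\Pi b$ is real linear and depends only on $[b]\in H^1(G,\pi)$. Define
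$$\Theta_\ell(x,y,z)=\sigma_z(\ell x,\ell y)+\sigma_x(\ell y,\ell z)+\sigma_y(\ell z,\ell x),$$
$$\nu_f(x,y)=\sigma_y(f,\ell x)-\sigma_x(f,\ell y),\qquad N_\ell=\{\nu_f:f\in\mathfrak k_0\}\subset\Lambda^2 .$$
The group $\mathcal U_V$ of unitaries commuting with $V$ acts on $\mathfrak k$ and on $H^1(G,\pi)$. It leaves $\Theta_\ell$ and $N_\ell$ unchanged.

**Theorem B.** *Let $V$ be any pure isometric representation of $P$.*

1. *$H^2(P,V)\cong H^1(G,\pi)\cong\operatorname{Hom}_{\mathbb R}(G,\mathfrak k_0)\oplus\mathcal L/\mathfrak k_1$.*
2. *A class $[b]$ comes from a product system if and only if $\Theta_\ell=0$.*
3. *If $E$ has class $[b]$, then $E^\omega\cong E$ if and only if $\omega\in N_\ell$.*

*Consequently, after choosing one system for each orbit below, the isomorphism classes of decomposable product systems with representation $V$ are in bijection with*
$$\coprod_{\{[b]\,:\,\Theta_\ell=0\}/\mathcal U_V}\Lambda^2/N_\ell .$$

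We do not classify the representations $V$ themselves. Their unitary equivalence class must enter any classification, since it is a complete invariant for CCR flows [S].

The next theorem says exactly when Arveson's theorem survives, up to twists. Say that $V$ has *almost invariant vectors* if there are unit vectors $\xi_n$ with $\|V_x\xi_n-\xi_n\|\to0$ for each $x\in P$.

**Theorem C.** *Let $d\ge2$ and let $V$ be pure.*

1. *If $V$ has no almost invariant vectors, every decomposable system with representation $V$ is isomorphic to $(E^V)^\omega$ for a unique $\omega\in\Lambda^2$.*
2. *Otherwise there are continuum many decomposable systems with representation $V$, none isomorphic to a twist of another or to a twist of a CCR system.*

We also give a test for being a twisted CCR system that involves only $d$ vectors (Corollary 7.2), and determine the prime decomposable systems (Corollary 8.1).

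## 2. Notation and quoted results

Let $\mathcal F(K)$ be the symmetric Fock space over $K$, with exponential vectors $e(\xi)$. A nonzero multiple of $e(\xi)$ is a *coherent vector* with *label* $\xi$. The Weyl operators satisfy
$$W(\xi)e(\eta)=e^{-\|\xi\|^2/2-\langle\eta,\xi\rangle}e(\xi+\eta),\qquad W(\xi)W(\eta)=e^{i\operatorname{Im}\langle\xi,\eta\rangle}W(\xi+\eta).$$

For pure $V$, put $H_x=\ker V_x^*=p_xH$. The system $E^V$ has fibres $\mathcal F(H_x)$ and product $e(\xi)\odot e(\eta)=e(\xi+V_x\eta)$.

Let $\widehat H$ be the space of families $f=(f_x)_{x\in P}$ with $f_x\in H_x$ and $p_xf_y=f_x$ for $x\le y$. We write $p_xf$ for $f_x$. The formula $p_yT_xf=V_x^*p_{x+y}f$ defines a semigroup $T$ on $\widehat H$ extending $V^*$, and
$$p_{x+y}f=p_xf+V_xp_yT_xf. \tag{2.1}$$
Since $\{na\}$ is cofinal in $P$, we have $\widehat H=L^2_{\rm loc}([0,\infty),\mathfrak k)$, with $(T_{ta}f)(r)=f(r+t)$. By (2.1), for $u\in\mathcal F(H_x)$ and $v\in\mathcal F(H_y)$,
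$$W(p_{x+y}f)(u\odot v)=W(p_xf)u\odot W(p_yT_xf)v. \tag{2.2}$$

A *$V$-cocycle* is a map $\gamma:P\to\widehat H$ such that $\gamma_{x+y}=\gamma_y+T_y\gamma_x$ and each map $x\mapsto p_y\gamma_x$ is Borel. The coboundaries are $(\delta f)_x=T_xf-f$. By [NS, §3], the formula $\Gamma(x,y)=p_y\gamma_x$ identifies cocycles modulo coboundaries with the group $H^2(P,V)$ of [NS].

Given $\gamma$ and a Borel function $\alpha:P^2\to\mathbb T$, define a product on the spaces $\mathcal F(H_x)$ by
$$uv=\alpha(x,y)\,u\odot W(p_y\gamma_x)v .$$
By (2.2), it is associative exactly when
$$\frac{\alpha(x,y)\,\alpha(x+y,z)}{\alpha(x,y+z)\,\alpha(y,z)}=\exp\big(i\sigma_z(T_y\gamma_x,\gamma_y)\big). \tag{2.3}$$
We then denote the product system by $E(V,\gamma,\alpha)$. The cocycle $\gamma$ is *admissible* if such an $\alpha$ exists.

We use the following known results.

**(Q1)** ([A1]; [A2, Ch. 6]; [S, §§2–3].) A one-parameter product system satisfying (D2) is isomorphic to the CCR system $\mathcal F(L^2((0,t),\mathfrak c))$ for some Hilbert space $\mathfrak c$, possibly zero. In a CCR system over any cone, the decomposable vectors are exactly the coherent vectors.

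The second statement also holds in $E(V,\gamma,\alpha)$, because the vectors that factor at a given point are the same as in $E^V$. In particular $E(V,\gamma,\alpha)$ is decomposable.

**(Q2)** ([NS, Theorem 1.1].) Every decomposable product system is isomorphic to some $E(V,\gamma,\alpha)$, where $V$ is its associated pure representation.

**(Q3)** ([LR] together with the classical case of $\mathbb R^d$; see [ASS, §3].) Every Borel multiplier on $P$ has the form $e^{i\omega(x,y)}\chi(x+y)\chi(x)^{-1}\chi(y)^{-1}$, with $\omega\in\Lambda^2$ and $\chi:P\to\mathbb T$ Borel. Here a multiplier is a solution of (2.3) with $\gamma=0$.

**(Q4)** (Van Est's theorem for $\mathbb R^d$; see [G2, Ch. III].) Every continuous real 3-cocycle on the group $\mathbb R^d$, for the trivial action, equals $\tau+\partial\beta$. Here $\tau$ is an alternating trilinear form, $\beta$ is continuous, and
$$\partial\beta(x,y,z)=\beta(x,y)+\beta(x+y,z)-\beta(x,y+z)-\beta(y,z).$$

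## 3. Proof of Theorem A

A nonzero vector of $K_1\otimes K_2\otimes K_3$ that is an elementary tensor for both cuts has the form $u_1\otimes u_2\otimes u_3$. The factors are unique up to scalars.

So if $0\neq u\in E(z)$ factors at $w$ and $w'$, where $w\le w'$, it has a middle factor $u(w,w')\in E(w'-w)$, defined up to a scalar. If $u$ also factors at $w''\in[w,w']$, then $u(w,w')$ is proportional to $u(w,w'')u(w'',w')$. The middle factors of a total set of such vectors are total.

The implication (a)⇒(c) is clear. Assume (c). Since $P$ is pointed, order intervals are bounded. Hence $O$ contains $[w,w+a]$ for some $w$ and some small $a\in\Omega$. The middle factors $u(w,w+a)$ lie in $D(a)$ and are total. This gives (b).

Now assume (b). We use logarithms of inner products, as Arveson and Sundar do, but we must obtain their additivity without (D1).

**Step 1: rays.** By the remarks above, $D(x)$ is total for $x\in[0,a]$. For $x\in P$, let $R(x)\supset D(x)$ be the set of nonzero vectors that factor at $tx$ for all $t\in[0,1]$. A ray is totally ordered, so $R(x)=R(x/n)^n$. Since $x/n\le a$ for large $n$, the set $R(x)$ is total.

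Apply (Q1) once on each ray. This identifies $E(x)$ with a Fock space $\mathcal F(K_x)$ whose set of coherent vectors is $R(x)$. (We take $K_0=0$.) Write $\xi(u)$ for the label of $u\in R(x)$. For $u,v,o\in R(x)$, put
$$L(u,v;o)=\langle\xi(u)-\xi(o),\,\xi(v)-\xi(o)\rangle .$$
Then
$$\exp L(u,v;o)=\frac{\langle u,v\rangle\langle o,o\rangle}{\langle u,o\rangle\langle o,v\rangle}. \tag{3.1}$$

**Step 2: additivity of $L$.** Let $x,y\in P$ with $z=x+y\le a$. Fix a unit vector $o\in D(z)$. For $u,v\in D(z)$ and $0\le w\le w'\le z$, put
$$L_{uv}(w,w')=L\big(u(w,w'),v(w,w');o(w,w')\big),\qquad F_{uv}(w)=\exp L_{uv}(0,w).$$
The right side of (3.1) is multiplicative under products. Therefore
$$\exp L_{uv}(w,w')=F_{uv}(w')/F_{uv}(w). \tag{3.2}$$
Along a ray, passing to a left factor restricts the label to an initial interval. Therefore
$$r\mapsto L_{uv}\big(w,\,w+r(w'-w)\big)\ \text{ is continuous on }[0,1]\text{ and vanishes at }0. \tag{3.3}$$

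Put $M_u(w)=L_{uu}(0,w)$. Since $L_{uu}$ is real and nonnegative, (3.2) gives
$$L_{uu}(w,w')=M_u(w')-M_u(w)\ge0.$$
So $(s,t)\mapsto M_u(sx+ty)$ is increasing in each variable on $[0,1]^2$. It is separately continuous by (3.3). These two properties imply joint continuity.

By Cauchy–Schwarz,
$$|L_{uv}(w,w')|^2\le\big(M_u(w')-M_u(w)\big)\big(M_v(w')-M_v(w)\big).$$
Compare two nearby points of the square with their coordinatewise maximum. This inequality and (3.2) then show that $(s,t)\mapsto F_{uv}(sx+ty)$ is continuous. It never vanishes, so it has a continuous logarithm $\varphi$ with $\varphi(0,0)=0$.

By (3.2), (3.3) and uniqueness of continuous logarithms along a segment,
$$L_{uv}(0,x)=\varphi(1,0),\quad L_{uv}(x,z)=\varphi(1,1)-\varphi(1,0),\quad L_{uv}(0,z)=\varphi(1,1).$$
Thus
$$L_{uv}(0,z)=L_{uv}(0,x)+L_{uv}(x,z). \tag{3.4}$$

**Step 3: two Fock structures agree.** Step 1 gives unitaries
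$$J_1:E(z)\to\mathcal F(K_z),\qquad J_2:E(z)\cong E(x)\otimes E(y)\to\mathcal F(K_x\oplus K_y).$$
The preimages of the coherent vectors are $R(z)$ and $R(x)R(y)$ respectively. After composing with Weyl operators and phases, we may assume $J_io=e(0)$.

For $u\in D(z)$, normalised by $\langle u,o\rangle=1$, write $J_iu=e(\eta_i(u))$. Equation (3.4) says that
$$\langle\eta_1(u),\eta_1(v)\rangle=\langle\eta_2(u),\eta_2(v)\rangle .$$
Since $D(z)$ is total, each family $\{\eta_i(u)\}$ is total in its one-particle space. So $\eta_1(u)\mapsto\eta_2(u)$ extends to a unitary $U$. We have $\mathcal F(U)J_1=J_2$ on $D(z)$, hence everywhere. The second quantisation $\mathcal F(U)$ maps coherent vectors onto coherent vectors, so
$$R(x)R(y)=R(x+y)=R(y)R(x)\qquad\text{whenever }x+y\le a .$$

**Step 4: conclusion.** For arbitrary $x,y\in P$ and large $n$,
$$R(x)R(y)=R(\tfrac xn)^nR(\tfrac yn)^n=\big(R(\tfrac xn)R(\tfrac yn)\big)^n=R(\tfrac{x+y}n)^n=R(x+y).$$
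Thus every vector of $R(z)$ factors at every point of $[0,z]$. So $R(z)=D(z)$ for all $z$, and (D1) and (D2) follow. The last assertion of Theorem A now follows from Sundar's theorem. ∎

**Remark.** Without totality, (D1) can fail. This is the sign phenomenon familiar from CAR flows [Sr, Ar]. Over $\mathbb R_+^2$, take $E(s,t)=\mathcal F(L^2(0,s))\otimes\mathcal F(L^2(0,t))$ with
$$(u_1\otimes u_2)(v_1\otimes v_2)=(-1)^{|u_2||v_1|}(u_1\odot v_1)\otimes(u_2\odot v_2),$$
where $|\cdot|$ is the particle number. Let $u\in D(1,0)$ and $v\in D(0,1)$ have nonzero labels, and let $u_\pm,v_\pm$ be their even and odd parts. Then $uv=v_+(u_++u_-)+v_-(u_+-u_-)$. This is a tensor of rank two in $E(0,1)\otimes E(1,0)$, so $uv\notin D(1,1)$.

## 4. The cohomology: proof of Theorem B(1)

### The representation $\pi$

Let $\mathfrak p=\{f\in\widehat H:T_af=f\}$ be the Hilbert space of 1-periodic functions, with norm $\|p_af\|$. It is invariant under $T$. For $f\in\mathfrak p$, apply (2.1) in both orders:
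$$\|p_af\|^2+\|p_xf\|^2=\|p_{a+x}f\|^2=\|p_xf\|^2+\|p_aT_xf\|^2 .$$
So $T_x$ is isometric on $\mathfrak p$. It is onto, because $T_xT_{na-x}=1$ on $\mathfrak p$ for large $n$.

When $x+a\le na$, we have $p_aT_xf=p_aV_x^*p_{na}f$. Hence $x\mapsto T_x|_{\mathfrak p}$ is weakly, and therefore strongly, continuous. Thus $\rho_x=T_{x+na}|_{\mathfrak p}$, with $n$ large, defines a continuous unitary representation of $\mathbb R^d$.

The space $\mathfrak k$ consists of the vectors fixed by $\rho(\mathbb Ra)$. It is $\rho$-invariant, and $\pi=\rho|_{\mathfrak k}$ is a representation of $G$.

For $x\in P$, define $Q_x\in B(\mathfrak k)$ by $\langle Q_xf,g\rangle=\langle p_xf,p_xg\rangle$. Then $Q_{ta}=t$, and $0\le Q_x\le t$ if $x\le ta$. By (2.1),
$$Q_{x+y}=Q_x+\pi_x^*Q_y\pi_x . \tag{4.1}$$
The formula $Q_x=Q_{x+ta}-t$, with $t$ large, extends $Q$ to $\mathbb R^d$ and preserves (4.1).

There is $C$ with $-C|x|a\le x\le C|x|a$ for all $x$, so $\|Q_x\|\le C|x|$. By (4.1), $Q$ is norm continuous. On $\mathfrak k$ we set $\sigma_x(f,g)=\operatorname{Im}\langle Q_xf,g\rangle$ for all $x\in\mathbb R^d$. For $f,g\in\mathfrak k_0$ this is linear in $x$, again by (4.1).

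### The two isomorphisms

The next proposition is in the spirit of Shapiro's lemma. For $d=1$ it is Arveson's vanishing theorem [A2, Theorem 5.3.2].

**Proposition 4.1.** *Regarding $\pi$-cocycles as $V$-cocycles gives an isomorphism $H^1(G,\pi)\to H^2(P,V)$.*

*Proof.* If a $\pi$-cocycle equals $\delta f$ with $f\in\widehat H$, then $T_{ta}f=f$ for all $t\ge0$. So $f\in\mathfrak k$. Since $P$ maps onto $G$, this proves injectivity.

Let $\gamma$ be a $V$-cocycle. Solve $f(r+1)-f(r)=\gamma_a(r)$ recursively, starting with $f=0$ on $[0,1)$. Subtracting $\delta f$, we may assume $\gamma_a=0$. The cocycle identity then gives $\gamma_x=\gamma_{x+a}=T_a\gamma_x$. So $\gamma$ takes values in $\mathfrak p$ and extends periodically to a Borel $\rho$-cocycle on $\mathbb R^d$.

The map $x\mapsto(\gamma_x,x)$ is a Borel homomorphism from $\mathbb R^d$ into the Polish group $\mathfrak p\rtimes_\rho\mathbb R^d$. Hence it is continuous. Put $g=\int_0^1\gamma_{sa}\,ds$. By periodicity,
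$$\rho_{ta}g=\int_0^1(\gamma_{(s+t)a}-\gamma_{ta})\,ds=g-\gamma_{ta}.$$
So $b=\gamma+\delta g$ vanishes on $\mathbb Ra$. The cocycle identity gives $b_x=b_{x+ta}=\rho_{ta}b_x$. Thus $b$ is a $\pi$-cocycle. ∎

The remaining step is the classical Lévy–Khintchine form of cocycles of abelian groups [G1, PS]. We include its short proof. Let $\mathbb E$ denote integration over a standard Gaussian $y\in\mathbb R^d$, and put $\psi(\lambda)=1-e^{-|\lambda|^2/2}$.

**Lemma 4.2.** *The $\pi$-cocycles are exactly the maps $b_x=\ell x+(e^{i\lambda\cdot x}-1)h$, with $\ell\in\operatorname{Hom}_{\mathbb R}(G,\mathfrak k_0)$ and $h\in\mathcal L$. The pair $(\ell,h)$ is unique. The cocycle is a coboundary if and only if $\ell=0$ and $h\in\mathfrak k_1$.*

*Proof.* These maps are cocycles, and they are continuous by dominated convergence.

Conversely, $\Pi b$ is continuous and additive, so we may assume that $b$ takes values in $\mathfrak k_1$. Subadditivity gives $\|b_y\|=O(1+|y|)$. The cocycle identity gives
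$$(\pi_y-1)b_x=(\pi_x-1)b_y . \tag{4.2}$$
Applying $\mathbb E$, we get $-\psi\, b_x=(\pi_x-1)\mathbb Eb_y$. So $b_x=(e^{i\lambda\cdot x}-1)h$ with $h=-\psi^{-1}\mathbb Eb_y$. Moreover
$$2\int\psi\,\|h\|^2\,dm=\mathbb E\|b_y\|^2<\infty .$$
Since $\psi$ is comparable to $\min(1,|\lambda|^2)$, this gives $h\in\mathcal L$. The same identity gives uniqueness, and the last assertion follows. ∎

This proves Theorem B(1).

## 5. Admissibility: proof of Theorem B(2)

Both $\Theta_\ell$ and $N_\ell$ will arise as large-scale limits, through the following standard fact.

**Lemma 5.1.** *If $b$ is a cocycle on $\mathbb R^d$ for $\pi$, or for $x\mapsto\pi_x^*$, then $b_{nx}/n\to\Pi b_x$ in norm.*

*Proof.* We treat $\pi$; the other case is identical. The averages $b_{nx}/n=\frac1n\sum_{j=0}^{n-1}\pi_x^jb_x$ converge by the mean ergodic theorem. By (4.2), $(\pi_y-1)b_{nx}$ is bounded in $n$ for each $y$. So the limit lies in $\mathfrak k_0$. Finally, $\Pi b_{nx}=n\Pi b_x$. ∎

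For a $\pi$-cocycle $b$, the right side of (2.3) is $e^{ic}$, where
$$c(x,y,z)=\sigma_z(\pi_yb_x,b_y).$$
This function is defined and continuous on all of $(\mathbb R^d)^3$. The cocycle identity and (4.1) give
$$c(w+x,y,z)=c(x,y,z)+\sigma_z(\pi_{x+y}b_w,b_y),$$
$$c(w,x,y+z)=c(w,x,y)+\sigma_z(\pi_{x+y}b_w,\pi_yb_x).$$
The two final terms add up to $c(w,x+y,z)$. So $c$ is a 3-cocycle, and (Q4) gives $c=\tau+\partial\beta$.

Let $\operatorname{Alt}$ denote the signed sum over the six permutations of the variables. Commutativity of addition gives $\operatorname{Alt}\partial\beta=0$. Hence $\operatorname{Alt}c=6\tau$ is trilinear.

On the other hand, $\|Q_{nz}\|/n$ is bounded, so Lemma 5.1 gives
$$n^{-3}c(nx,ny,nz)\longrightarrow\sigma_z(\ell x,\ell y).$$
Antisymmetrising this limit and using trilinearity, we obtain
$$\operatorname{Alt}c=6\tau=2\Theta_\ell .$$

If $\Theta_\ell=0$, then $c=\partial\beta$, and $\alpha=e^{i\beta}$ solves (2.3).

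Conversely, suppose $\alpha$ solves (2.3). Antisymmetrising that equation multiplicatively gives $e^{2i\Theta_\ell}=1$ on $P^3$. By homogeneity, $\Theta_\ell=0$ on $P^3$. Since $P$ spans $\mathbb R^d$, it vanishes everywhere. ∎

## 6. Isomorphisms: proof of Theorem B(3)

We need a version of [NS, Theorem 1.2] that keeps track of phases.

**Lemma 6.1.** *We have $E(V,\gamma,\alpha)\cong E(V',\gamma',\alpha')$ if and only if there are a unitary $U$ intertwining $V$ with $V'$, an element $f\in\widehat{H'}$, and a Borel map $\chi:P\to\mathbb T$ such that*
$$\gamma'=U\gamma+\delta f,\qquad \alpha'(x,y)=\alpha(x,y)\,e^{i\kappa(x,y)}\frac{\chi(x+y)}{\chi(x)\chi(y)}, \tag{6.1}$$
*where*
$$\kappa(x,y)=\sigma_y(f+T_xf,\,U\gamma_x)+\sigma_y(f,T_xf).$$
*Here $T$, $\delta$ and $\sigma$ refer to $V'$. Moreover, for any $U,f,\chi$, the pair defined by (6.1) satisfies (2.3).*

*Proof.* Put $\Phi_x=\chi(x)W(p'_xf)\mathcal F(U)$, and write $\tilde u=\mathcal F(U)u$. By (2.2),
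$$\Phi(uv)=\chi(x+y)\alpha(x,y)\;W(p'_xf)\tilde u\odot W(p'_yT_xf)W(p'_yU\gamma_x)\tilde v,$$
$$\Phi(u)\Phi(v)=\chi(x)\chi(y)\alpha'(x,y)\;W(p'_xf)\tilde u\odot W(p'_y\gamma'_x)W(p'_yf)\tilde v .$$
By the Weyl relations, these agree exactly when (6.1) holds. In that case the primed product is associative, which gives the last assertion.

It remains to show that every isomorphism $\Phi$ has this form. By (Q1), $\Phi_x$ maps coherent vectors onto coherent vectors. Any such unitary is $\chi(x)W(f_x)\mathcal F(U_x)$ with $U_x$ unitary (cf. [G1]).

To see this, compose with a Weyl operator and a phase so that the vacuum is fixed. The resulting map sends $e(\xi)$ to $e(U_x\xi)$ for a continuous bijection $U_x$ fixing $0$. The continuous function $\langle U_x\xi,U_x\eta\rangle-\langle\xi,\eta\rangle$ takes values in $2\pi i\mathbb Z$, so it vanishes. Hence $U_x$ is unitary.

Now compare labels in $\Phi(e(\xi)e(\eta))=\Phi(e(\xi))\Phi(e(\eta))$:
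$$f_{x+y}+U_{x+y}(\xi+V_x\eta+V_xp_y\gamma_x)=f_x+U_x\xi+V'_x(f_y+U_y\eta+p'_y\gamma'_x).$$
The linear terms give $U_{x+y}\xi=U_x\xi$ and $U_{x+y}V_x\eta=V'_xU_y\eta$. By purity, the $U_x$ are restrictions of a single unitary intertwiner $U$. Applying $p'_x$ to the constant terms gives $p'_xf_{x+y}=f_x$, so $f\in\widehat{H'}$. Finally, $\chi(x)$ is the phase of $\langle\Phi_xe(0),e(0)\rangle$, so it is Borel. ∎

**Proof of B(3).** Let $E=E(V,b,\alpha)$ with $b$ a $\pi$-cocycle, and suppose $E\cong E^\omega$. Lemma 6.1 gives $U\in\mathcal U_V$, $f$ and $\chi$ with
$$b=Ub+\delta f,\qquad e^{i\omega(x,y)}=e^{i\kappa(x,y)}\frac{\chi(x+y)}{\chi(x)\chi(y)}. \tag{6.2}$$
Evaluating the first equation at $ta$ shows that $f\in\mathfrak k$. Applying $\Pi$ to it shows that $U\ell=\ell$.

Divide the second equation by the same equation with $x$ and $y$ exchanged. Then $2\omega(x,y)-\kappa(x,y)+\kappa(y,x)$ lies in $2\pi\mathbb Z$. It is continuous on $P^2$ and vanishes at the origin. So
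$$2\omega(x,y)=\kappa(x,y)-\kappa(y,x). \tag{6.3}$$

We now rescale. The term $\sigma_{ny}(f,\pi_{nx}f)$ is $O(n)$, and $Ub_{nx}/n\to\ell x$. Therefore
$$n^{-2}\kappa(nx,ny)=\operatorname{Im}\big\langle f+\pi_{nx}f,\ n^{-1}Q_{ny}\ell x\big\rangle+o(1).$$
Since $\ell x\in\mathfrak k_0$, equation (4.1) shows that $y\mapsto Q_y\ell x$ is a cocycle for $\pi^*$. By Lemma 5.1, $n^{-1}Q_{ny}\ell x\to\Pi Q_y\ell x$ in norm. Hence
$$n^{-2}\kappa(nx,ny)\to2\sigma_y(\Pi f,\ell x).$$
As $\omega$ is bilinear, (6.3) yields $\omega=\nu_{\Pi f}\in N_\ell$.

Conversely, let $f\in\mathfrak k_0$ and $U=1$, so that $\delta f=0$. By Lemma 6.1, both $\alpha$ and $\alpha e^{i\kappa}$ solve (2.3) for $b$. So $e^{i\kappa}$ is a multiplier. By (Q3), equation (6.2) holds for some $\omega$ and $\chi$. Then $E\cong E^\omega$, and the computation just made gives $\omega=\nu_f$. ∎

**The classification.** By (Q2), Proposition 4.1 and Lemma 6.1, every decomposable system is isomorphic to some $E(V,b,\alpha)$ with $b$ a $\pi$-cocycle. By Lemma 6.1, the equivalence class of $V$ and the $\mathcal U_V$-orbit of $[b]$ are invariants, and twisting does not change them. By B(2), the orbits that occur are those with $\Theta_\ell=0$.

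Two systems with the same invariants can be written with the same $V$ and $b$, again by Lemma 6.1. The ratio of their functions $\alpha$ is then a multiplier, so by (Q3) each is isomorphic to a twist of the other. Thus $\Lambda^2$ acts transitively on the isomorphism classes with given invariants. Its stabiliser is $N_\ell$ by B(3). This completes the proof of Theorem B. ∎

**Example.** Let $S$ be the shift semigroup on $L^2(\mathbb R_+)$. Let $\mu$ be a linear functional that is nonnegative on $P$, with $\mu(a)=1$, and put $V_x=S_{\mu(x)}$. Then $\mathfrak k=\mathfrak k_0=\mathbb C$, $Q_x=\mu(x)$ and $\mathcal U_V=\mathbb T$. For $\ell=\lambda_1-i\lambda_2$, with $\lambda_j$ real functionals vanishing at $a$,
$$\Theta_\ell=\lambda_1\wedge\lambda_2\wedge\mu . \tag{6.4}$$
So the admissible orbits are given by real functionals $\pm\lambda$ vanishing at $a$, in agreement with [NS]. Here $N_\lambda=\mathbb R\,\lambda\wedge\mu$. The isomorphism classes therefore correspond to the pairs $(\pm\lambda,\ \omega\bmod\mathbb R\,\lambda\wedge\mu)$.

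## 7. Twisted CCR systems: proof of Theorem C

Let $\operatorname{Sp}\pi\subset a^\perp$ be the support of the spectral measure of $\pi$.

**Lemma 7.1.** *$V$ has almost invariant vectors if and only if $0\in\operatorname{Sp}\pi$.*

*Proof.* Let $\tilde\pi$ be the diagonal action of $\pi$ on $\mathfrak K=\bigoplus_{j\ge0}\mathfrak k$. Define an isometry $I_n:\mathfrak K\to H$ by
$$I_nF=n^{-1/2}\sum_jV_{jna}\,p_{na}F_j .$$
Its range consists of the functions that are constant on each interval $[jn,(j+1)n)$.

For $f\in\mathfrak k$, (2.1) gives $V_xp_{na}\pi_xf-p_{na}f=(V_{na}-1)p_xf$. If $0\le x\le na$, the spaces $V_{jna}H_x$ are mutually orthogonal. Hence $\|V_xI_n\tilde\pi_x-I_n\|\le2(\|Q_x\|/n)^{1/2}$, and so
$$\Big|\,\|V_xI_nF-I_nF\|-\|\tilde\pi_xF-F\|\,\Big|\le2(\|Q_x\|/n)^{1/2}\|F\|. \tag{7.1}$$

If $0\in\operatorname{Sp}\pi$, choose unit vectors $F^{(n)}\in\mathfrak K$ with spectral support in $\{|\lambda|<1/n\}$. By (7.1), the vectors $I_nF^{(n)}$ are almost invariant.

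Conversely, let $(\xi_k)$ be almost invariant. On an interval of length $n$, a function $\xi$ with mean $\bar\xi$ satisfies $\int\|\xi-\bar\xi\|^2=\frac1n\iint_{s<r}\|\xi(r)-\xi(s)\|^2\,ds\,dr$. Summing over the intervals gives
$$\|\xi-I_nI_n^*\xi\|^2\le\frac1n\int_0^n\|V_{ta}\xi-\xi\|^2\,dt .$$
For fixed $n$, the right side tends to $0$ along $(\xi_k)$. Passing to a subsequence, we may assume $\|\xi_n-I_nI_n^*\xi_n\|\to0$.

Put $F^{(n)}=I_n^*\xi_n$, so that $\|F^{(n)}\|\to1$. By (7.1), $\|\tilde\pi_yF^{(n)}-F^{(n)}\|\to0$ for $y\in P$, hence for all $y\in\mathbb R^d$. By dominated convergence,
$$2\langle\psi F^{(n)},F^{(n)}\rangle=\mathbb E\|\tilde\pi_yF^{(n)}-F^{(n)}\|^2\to0 .$$
This forces $0\in\operatorname{Sp}\pi$. ∎

We also use the standard fact that a bounded $\pi$-cocycle $b$ is a coboundary. Indeed, the affine isometric action $f\mapsto\pi_xf+b_x$ fixes the circumcentre of a bounded orbit.

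**Proof of Theorem C.** If $0\notin\operatorname{Sp}\pi$, then $\mathfrak k_0=0$ and $\mathcal L=\mathfrak k_1$. So $H^1(G,\pi)=0$ and $N_0=0$. Theorem B gives (1).

Suppose $0\in\operatorname{Sp}\pi$. We first find a nonzero class $[b]$ with $\Theta_\ell=0$.

- If $\mathfrak k_0\ne0$, take $b_x=(\lambda\cdot x)f$ with $0\ne f\in\mathfrak k_0$ and $0\ne\lambda\in a^\perp$. This uses $d\ge2$. We have $\Theta_\ell=0$ because $\sigma_z(f,f)=0$.
- If $\mathfrak k_0=0$, choose unit vectors $h_j$ with disjoint spectral supports contained in $\{0<|\lambda|<2^{-j}\}$. Then $h=\sum_jh_j$ lies in $\mathcal L\setminus\mathfrak k_1$. Take the cocycle with data $(0,h)$.

All multiples $rb$ with $r>0$ are admissible, and none is a coboundary. Suppose $rb-r'Ub$ is a coboundary for some $U\in\mathcal U_V$. Then it is bounded, and so is $|r-r'|\,\|b_x\|$. Since $b$ is unbounded, $r=r'$. So the classes $[rb]$ lie in distinct nonzero orbits, which gives (2). ∎

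**Corollary 7.2.** *Let $x_1,\dots,x_d\in P$ be a basis of $\mathbb R^d$, and put $a=\sum x_i$. A product system $E$ is isomorphic to a twist of a CCR system if and only if $D(a)$ is total in $E(a)$ and there are $u_i\in D(x_i)$ with $u_iu_j\in\mathbb C\,u_ju_i$ for all $i,j$.*

*Proof.* For necessity, take the vacuum vectors.

For sufficiency, note that $a\in\Omega$. By Theorems A and B we may take $E=E(V,b,\alpha)$, with $b$ a $\pi$-cocycle for this $a$. Let $\Sigma$ be the monoid generated by the $x_i$. For $x=\sum n_ix_i\in\Sigma$, let $\xi_x$ be the label of $u_1^{n_1}\cdots u_d^{n_d}$. The hypothesis gives
$$\xi_{x+y}=\xi_x+V_x(\xi_y+p_yb_x)\qquad(x,y\in\Sigma).$$
Since $\Sigma$ is cofinal, there is $f\in\widehat H$ with $p_xf=\xi_x$ for $x\in\Sigma$. Comparing with (2.1), we get $b_x=T_xf-f$ on $\Sigma$.

As $b_a=0$, we have $f\in\mathfrak p$. So $b$ is bounded on $\Sigma+\mathbb Za$, which is a full lattice. By continuity and the cocycle identity, $b$ is bounded on $\mathbb R^d$. Thus $[b]=0$, and $E$ is isomorphic to a twist of $E^V$. ∎

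## 8. Prime systems

Call $E$ *prime* if $E\cong E_1\otimes E_2$ forces one factor to have one-dimensional fibres. Sundar [S, §7] proved that $E^V$ is prime if and only if $V$ is irreducible. He also proved there that the tensor factors of a decomposable system are decomposable, which we use below.

**Corollary 8.1.** *Let $H\neq0$. The system $E(V,b,\alpha)$ is prime if and only if $\Theta_{q\ell}\ne0$ for every projection $q\ne0,1$ commuting with $V$. For $d\le2$, this means that $V$ is irreducible. Over every cone with $d\ge3$, there is a prime decomposable system with $V$ reducible.*

*Proof.* Directly from the definitions,
$$E(V_1,b_1,\alpha_1)\otimes E(V_2,b_2,\alpha_2)\cong E(V_1\oplus V_2,\ b_1\oplus b_2,\ \alpha_1\alpha_2).$$
By Lemma 6.1 and B(2), a nontrivial factorisation therefore gives a projection $q\ne0,1$ commuting with $V$ and satisfying $\Theta_{q\ell}=0$.

Conversely, given such a $q$, choose $\alpha_1$ solving (2.3) for $qb$. Then $\alpha/\alpha_1$ solves (2.3) for $(1-q)b$, so the system factorises. For $d\le2$, every alternating 3-form vanishes, which gives the second assertion.

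Let $d\ge3$. Choose independent real functionals $\lambda_1,\lambda_2$ vanishing at $a$. Choose $\mu_1$ in the interior of the dual cone with $\mu_1(a)=1$. For small $\varepsilon>0$, the functional $\mu_2=\mu_1+\varepsilon\lambda_1$ is also in the dual cone. Put
$$V_x=S_{\mu_1(x)}\oplus S_{\mu_2(x)},\qquad b=\ell=(\lambda_1-i\lambda_2,\ \lambda_1+i\lambda_2).$$
By (6.4), the two summands have 3-forms $\pm\lambda_1\wedge\lambda_2\wedge\mu_1\ne0$. These cancel, so $b$ is admissible.

The two summands of $V$ are irreducible. They are inequivalent because their operators $Q_x$ differ. So the only nontrivial projections $q$ are the two coordinate projections, and the resulting system is prime. ∎
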